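\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cz}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}

\title{Continuous orbit equivalence of partial systems via bimodule maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that, for topologically free partial dynamical systems, continuous orbit equivalence, isomorphism of transformation groupoids and Cartan-isomorphism of reduced crossed products are equivalent. The proof uses no normalizers and no reconstruction theorem. It shows that the crossed product determines the groupoid already as a Banach bimodule over its canonical commutative subalgebra.
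\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

Li proved that two topologically free partial systems $G \acts X$ and $H \acts Y$ are continuously orbit equivalent if and only if their transformation groupoids are isomorphic, and that this happens if and only if some isomorphism of their reduced crossed products carries $C_0(X)$ onto $C_0(Y)$ (see \cite[Theorem~2.7]{Li2}, and \cite[Theorem~1.2]{Li1} for ordinary actions). The substantial step is to get from the C*-algebras back to the dynamics. In both papers, this step is quoted from Renault's work on Cartan subalgebras \cite{R08}. The purpose of this note is to replace it by an argument of one paragraph.

Renault's argument runs as follows. By a result of Kumjian \cite{Kum}, each normalizer of $C_0(X)$ induces a partial homeomorphism of $X$. One then multiplies elements of the completed algebra as functions on the groupoid, shows that the open support of a normalizer is a bisection \cite[Proposition~4.8]{R08}, and identifies the groupoid with the Weyl groupoid, which consists of the germs induced by normalizers \cite[Proposition~4.13]{R08}. Normalizers are also the tool in Tomiyama's earlier treatment of $\Zz$-actions \cite{Tom} and in the generalizations \cite{CRST,Kom,Raad}. The $L^p$-version in \cite{CGT} uses a substitute for them which needs no involution.

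We do not determine the image of any element under the given isomorphism $\Phi$. Instead, we fix an arrow $(h,x)$ of the second groupoid and evaluate there. As the monomials $f\delta_g$ span a dense subspace, some $\Phi(f\delta_g)$ has a non-zero coefficient at $(h,x)$, and hence at all nearby arrows. A bimodule map cannot enlarge supports in $X \times X$, so $g$ and $h$ agree near $x$. This is the entire analytic content of the theorem (Proposition~\ref{key}). It uses neither the involution nor products other than those with $C_0(X)$. Maximal commutativity, faithfulness of the conditional expectation and the Baire category theorem play no role either.

The closest earlier idea is due to Donsig and Pitts \cite[\S~2]{DP}. They take as coordinates on a bimodule its eigenfunctionals, of which evaluations at arrows are examples, and pull them back along bounded bimodule maps. Their invariance theorem \cite[Theorem~6.3]{DP} assumes unique extension of pure states, which corresponds to freeness rather than topological freeness. The observation here is that the pulled-back functional need not be identified: one monomial on which it does not vanish already yields a germ. The other ingredients are standard, and we include their proofs. The coefficient map goes back to \cite[Chapter~II, \S~4]{R80}, the groupoid picture of partial crossed products to \cite{Aba} and \cite[Proposition~2.2]{Li2}, and the description of arrows by germs can be found in \cite[\S~3]{R08}.

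We obtain Li's theorem in full, together with a further equivalent condition involving only bimodules (Theorem~\ref{main}). No countability assumptions are needed; for Renault's theorem, these were removed in \cite{KM,Raad}.

\section{Partial actions, transformation groupoids and Fourier coefficients}

Throughout, groups are discrete and spaces are locally compact Hausdorff. Isomorphisms of C*-algebras are *-isomorphisms.

\begin{definition}
A partial system $G \acts X$ is a family of homeomorphisms $\alpha_g \colon U_{g^{-1}} \to U_g$, $x \mapsto g.x$, between open subsets of $X$, indexed by $g \in G$, such that $\alpha_e = \id_X$ and each composition $\alpha_{g_1} \circ \alpha_{g_2}$ is the restriction of $\alpha_{g_1g_2}$ to $U_{g_2^{-1}} \cap U_{(g_1g_2)^{-1}}$. It is topologically free if no $\alpha_g$ with $g \neq e$ is the identity on a non-empty open subset of its domain.
\end{definition}

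The transformation groupoid $\cG = G \ltimes X$ is the open subset of $G \times X$ formed by the pairs $(g,x)$ with $x \in U_{g^{-1}}$. Its operations are
\[
  s(g,x) = x, \qquad r(g,x) = g.x, \qquad (g_1,g_2.x)(g_2,x) = (g_1g_2,x),
\]
and we identify $X$ with the unit space $\{e\} \times X$. A \emph{monomial} is a function in $C_c(\cG)$ whose support lies in a single set $\{g\} \times U_{g^{-1}}$. Every element of $C_c(\cG)$ is a finite sum of monomials.

We use the reduced crossed product of \cite{McCl}, in the form given in \cite[\S~2]{Li2}. Let $\ve_{(t,x)}$ be the standard basis of $\ell^2(G \times X)$. For $f \in C_0(X)$, let $\mu(f)$ multiply $\ve_{(t,x)}$ by $f(t.x)$ if $(t,x) \in \cG$, and by $0$ otherwise. Let $E_g$ be the projection onto the closed span of $\mu(C_0(U_{g^{-1}})) \ell^2(G \times X)$, and let $\lambda_g \ve_{(t,x)} = \ve_{(gt,x)}$. Then $C_0(X) \rtimes_r G$ is the closed linear span of the operators
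\[
  f\delta_g := \mu(f) \lambda_g E_g \qquad (g \in G, \ f \in C_0(U_g)),
\]
and $k \in C_0(X)$ is identified with $k\delta_e$. Since $\|f\delta_g\| \leq \|f\|_\infty$, it is enough to take $f \in C_c(U_g)$.

\begin{lemma}
\label{model}
We may identify $C_0(X) \rtimes_r G$ with the norm closure of $C_c(\cG)$, acting on $\ell^2 \cG$ by
\begin{equation}
\label{conv}
  \theta \ve_\eta = \sum_{s(\gamma) = r(\eta)} \theta(\gamma) \ve_{\gamma\eta} \qquad (\theta \in C_c(\cG), \ \eta \in \cG).
\end{equation}
Here $k \in C_0(X)$ acts by $k \ve_\eta = k(r(\eta)) \ve_\eta$.
\end{lemma}

\begin{proof}
The range of $E_g$ is spanned by those $\ve_{(t,x)}$ with $(t,x) \in \cG$ and $t.x \in U_{g^{-1}}$. So $f\delta_g$ sends such a vector to $f(gt.x) \ve_{(gt,x)}$, where $(gt,x) = (g,t.x)(t,x) \in \cG$, and it kills all other basis vectors. Thus $f\delta_g$ vanishes on $(\ell^2 \cG)^\perp$. For $f \in C_c(U_g)$, it acts on $\ell^2 \cG$ by \eqref{conv}, where $\theta$ is the monomial $(g,x) \mapsto f(g.x)$. Every monomial has this form. Taking $g = e$ gives the last claim.
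\end{proof}

In particular, for $k, l \in C_0(X)$ and $\theta \in C_c(\cG)$, the product $k \theta l$ is the function $\gamma \mapsto k(r(\gamma)) \theta(\gamma) l(s(\gamma))$. The \emph{Fourier coefficients} of $n \in C_0(X) \rtimes_r G$ are the numbers
\[
  \widehat{n}(\gamma) := \langle n \ve_{s(\gamma)}, \ve_\gamma \rangle \qquad (\gamma \in \cG).
\]

\begin{lemma}
\label{coeff}
The map $n \mapsto \widehat{n}$ is a linear contraction from $C_0(X) \rtimes_r G$ to $C_0(\cG)$ which is the identity on $C_c(\cG)$. For $k, l \in C_0(X)$, we have
\begin{equation}
\label{bimod}
  \widehat{k n l}(\gamma) = k(r(\gamma)) \, \widehat{n}(\gamma) \, l(s(\gamma)).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $|\widehat{n}(\gamma)| \leq \|n\|$, and \eqref{conv} gives $\widehat{\theta} = \theta$ for $\theta \in C_c(\cG)$. Hence every $\widehat{n}$ is a uniform limit of functions in $C_c(\cG)$. Equation \eqref{bimod} holds because $k$ and $l$ are diagonal operators.
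\end{proof}

\section{Germs, bimodule maps and continuous orbit equivalence}

Let $G \acts X$ and $H \acts X$ be partial systems on the same space, with groupoids $\cG$ and $\cH$. The \emph{germ} of $(g,x) \in \cG$ is the germ at $x$ of the map $\alpha_g$. So $(g,x) \in \cG$ and $(h,x) \in \cH$ have the same germ if and only if $g.z = h.z$ for all $z$ near $x$. We say that the two systems \emph{have the same germs} if $\cG$ and $\cH$ give rise to the same set of germs.

The following proposition does not require topological freeness.

\begin{proposition}
\label{key}
Let $\Phi \colon C_0(X) \rtimes_r G \to C_0(X) \rtimes_r H$ be a bounded linear map with dense range such that $\Phi(knl) = k \Phi(n) l$ for all $n$ and all $k, l \in C_0(X)$. Then every germ of $\cH$ is a germ of $\cG$.
\end{proposition}

\begin{proof}
Fix $(h,x) \in \cH$. By Lemma~\ref{coeff}, the functional $n \mapsto \widehat{\Phi(n)}(h,x)$ is bounded, and it is non-zero because $\Phi$ has dense range. So it is non-zero on some monomial $\theta$. Write the support of $\theta$ as $\{g\} \times C$, with $C \subseteq U_{g^{-1}}$ compact, and put $m = \Phi(\theta)$. Since $\widehat{m}$ is continuous,
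\[
  W = \{ z \in X : (h,z) \in \cH \text{ and } \widehat{m}(h,z) \neq 0 \}
\]
is an open neighbourhood of $x$. Let $z \in W$, and suppose that $(h.z,z)$ lies outside the compact set $K = \{(g.c,c) : c \in C\} \subseteq X \times X$. Then there are $k, l \in C_c(X)$ with $k(h.z) = l(z) = 1$ and $({\rm supp}\, k \times {\rm supp}\, l) \cap K = \emptyset$. This gives $k \theta l = 0$, hence $k m l = \Phi(k \theta l) = 0$. But $\widehat{kml}(h,z) = \widehat{m}(h,z) \neq 0$ by \eqref{bimod}, a contradiction. Therefore $z \in C$ and $g.z = h.z$ for all $z \in W$.
\end{proof}

Topological freeness enters only in the next lemma.

\begin{lemma}
\label{germs}
If $G \acts X$ and $H \acts X$ are topologically free and have the same germs, then $\cG \cong \cH$ as topological groupoids.
\end{lemma}

\begin{proof}
If $g_1, g_2 \in G$ agree on a non-empty open set, then $g_2^{-1} g_1$ is defined on this set and fixes it pointwise, so $g_1 = g_2$. Thus an element of $\cG$ is determined by its germ, and the same holds for $\cH$. Matching germs therefore defines a bijection $\chi \colon \cG \to \cH$. It preserves sources and ranges. It is multiplicative, because the germ of a product is the composition of the germs. Finally, if $\chi(g,x) = (h,x)$, then $g$ and $h$ agree on an open neighbourhood $W$ of $x$, so that $\chi(g,z) = (h,z)$ for all $z \in W$. Hence $\chi$ is a homeomorphism.
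\end{proof}

We now allow the two spaces to differ.

\begin{definition}[{\cite[Definition~2.6]{Li2}}]
A continuous orbit equivalence between $G \acts X$ and $H \acts Y$ consists of a homeomorphism $\varphi \colon X \to Y$ and continuous maps $a \colon G \ltimes X \to H$, $b \colon H \ltimes Y \to G$ for which the right-hand sides of
\[
  \varphi(g.x) = a(g,x).\varphi(x), \qquad \varphi^{-1}(h.y) = b(h,y).\varphi^{-1}(y)
\]
are defined, and the equations hold, for all $(g,x) \in G \ltimes X$ and $(h,y) \in H \ltimes Y$.
\end{definition}

\begin{theorem}
\label{main}
For topologically free partial systems $G \acts X$ and $H \acts Y$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] there is a continuous orbit equivalence between them;
\item[(ii)] $G \ltimes X \cong H \ltimes Y$ as topological groupoids;
\item[(iii)] some isomorphism $\Phi \colon C_0(X) \rtimes_r G \to C_0(Y) \rtimes_r H$ maps $C_0(X)$ onto $C_0(Y)$;
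\item[(iv)] there are a homeomorphism $\varphi \colon X \to Y$ and a bounded linear bijection $\Phi \colon C_0(X) \rtimes_r G \to C_0(Y) \rtimes_r H$ such that
\[
  \Phi(knl) = (k \circ \varphi^{-1}) \, \Phi(n) \, (l \circ \varphi^{-1})
\]
for all $n \in C_0(X) \rtimes_r G$ and $k, l \in C_0(X)$.
\end{enumerate}
The implications (ii) $\Rightarrow$ (i) and (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold for arbitrary partial systems.
\end{theorem}

\begin{proof}
Write $\cG = G \ltimes X$ and $\cH = H \ltimes Y$. The first three steps do not use topological freeness.

(ii) $\Rightarrow$ (i): An isomorphism $\chi \colon \cG \to \cH$ restricts to a homeomorphism $\varphi \colon X \to Y$ of unit spaces. As $\chi$ respects sources, $\chi(g,x) = (a(g,x),\varphi(x))$ for a continuous map $a$. As it respects ranges, $\varphi(g.x) = a(g,x).\varphi(x)$. In the same way, $\chi^{-1}$ provides $b$.

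(ii) $\Rightarrow$ (iii): Let $T \colon \ell^2 \cG \to \ell^2 \cH$ be the unitary $\ve_\gamma \mapsto \ve_{\chi(\gamma)}$. By \eqref{conv}, $T \theta T^* = \theta \circ \chi^{-1}$ for $\theta \in C_c(\cG)$. So conjugation by $T$ maps $C_c(\cG)$ onto $C_c(\cH)$ and $C_c(X)$ onto $C_c(Y)$. Now take closures and apply Lemma~\ref{model}.

(iii) $\Rightarrow$ (iv): The map $\Phi$ is isometric and multiplicative. By Gelfand duality, its restriction to $C_0(X)$ is $k \mapsto k \circ \varphi^{-1}$ for a homeomorphism $\varphi \colon X \to Y$.

It remains to deduce (ii) from (i) and from (iv). In both cases, we transport the $H$-action to $X$ along $\varphi$, so that $Y = X$ and $\varphi = \id_X$. By Lemma~\ref{germs}, it suffices to show that the two systems have the same germs.

(i) $\Rightarrow$ (ii): The maps $a$ and $b$ are locally constant, since $H$ and $G$ are discrete. Hence $(g,x)$ has the same germ as $(a(g,x),x)$, and $(h,x)$ has the same germ as $(b(h,x),x)$.

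(iv) $\Rightarrow$ (ii): The inverse $\Phi^{-1}$ is again a bimodule map, and it is bounded by the open mapping theorem. Apply Proposition~\ref{key} to $\Phi$ and to $\Phi^{-1}$.
\end{proof}

\begin{remark}
The choice of completion hardly matters. Let $A$ be a Banach $C_0(X)$-bimodule which contains $C_c(\cG)$ as a dense sub-bimodule, and whose norm dominates the supremum norm on $C_c(\cG)$. The inclusion $C_c(\cG) \to C_0(\cG)$ extends to a contraction $A \to C_0(\cG)$, and \eqref{bimod} holds by continuity. The proof of Proposition~\ref{key} uses nothing else; in particular, this contraction need not be injective. Hence, for topologically free systems, condition (iv) for any two such completions implies (i) and (ii). This applies, for instance, to full crossed products.
\end{remark}

\begin{remark}
Lemma~\ref{germs} and Theorem~\ref{main} fail without topological freeness. The actions of $\Zz/4$ and $\Zz/2 \times \Zz/2$ on a point have the same germs, are continuously orbit equivalent, and both have crossed product $\Cz^4$. Their groupoids are the two groups themselves, which are not isomorphic.
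\end{remark}

\end{document}
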